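\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Alt}[1]{\mathfrak{A}_{#1}}
\newcommand{\tri}[3]{\begin{pmatrix} #1 & #2\\ 0 & #3\end{pmatrix}}
\newcommand{\BG}{\Delta^{\mathrm{BG}}}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A matrix construction of the discriminant algebra}
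\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biesel and Gioia attach to every commutative algebra of rank $n$ an algebra of rank $2$ having the same discriminant form.
We give a short proof of their theorem by realizing this algebra as the span of some explicit triangular $2\times 2$ matrices.
The proof needs only multilinear algebra and localization.
The same matrices yield the behavior of the discriminant algebra under base change, when $2$ is invertible, in the \'etale case, and under products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The conjugates of an integral basis of a number field $K$ form a square matrix.
Write its determinant as $P-N$, where $P$ and $N$ collect the products belonging to even and to odd permutations.
Schur \cite{Schur} observed that $P+N$ and $PN$ are rational integers, and so read off Stickelberger's congruence from the formula $(P+N)^2-4PN$ for the discriminant of $K$.
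Put differently, the quadratic ring $\mathbb{Z}[Z]/\bigl((Z-P)(Z-N)\bigr)$ has the same discriminant as $K$.

The discriminant algebra is a version of this quadratic ring over an arbitrary base.
Let $R$ be a ring and $A$ an $R$-algebra \emph{of rank $n$}, meaning that its underlying module is locally free of rank $n$.
(Rings are unital and, apart from rings of matrices, commutative.)
The \emph{discriminant form} of $A$ is the bilinear form on $\ext^n A$ given by
\[
\delta_A(a_1\wedge\dots\wedge a_n,\ b_1\wedge\dots\wedge b_n)=\det\bigl(\Tr(a_ib_k)\bigr)_{ik}.
\]
For $n\geq 2$, Biesel and Gioia \cite{BG} consider the invariants of the alternating and symmetric groups in $A^{\otimes n}$, and form
\[
\BG_{A/R}=(A^{\otimes n})^{\Alt n}\otimes_{(A^{\otimes n})^{\Sym n}}R
\]
along a homomorphism $\Phi\colon (A^{\otimes n})^{\Sym n}\to R$ taken from the work of Ferrand \cite{Ferrand}.
The purpose of this note is to give a simpler proof of their main result \cite[Theorems 1 and 4.1]{BG}, in the following form.

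\begin{mainthm}[proven as Theorems \ref{exact-sequence} and \ref{comparison}]\label{main}
To every ring $R$ and $R$-algebra $A$ of rank $n$ one can attach an $R$-algebra $\Delta_{A/R}$ of rank $2$ and a canonical exact sequence
\[
0\to R\to\Delta_{A/R}\to\ext^n A\to 0,
\]
such that the induced isomorphism $\ext^2\Delta_{A/R}\cong\ext^n A$ identifies the two discriminant forms.
For $n\geq 2$ there is a canonical isomorphism $\BG_{A/R}\cong\Delta_{A/R}$.
\end{mainthm}

Their other three main theorems verify requirements proposed by Deligne.
We prove these too, directly from our construction.

\begin{mainthm}[proven in Section \ref{section-properties}]\label{main-base-change}
For every $R$-algebra $R'$ there is a canonical isomorphism $R'\otimes_R\Delta_{A/R}\cong\Delta_{(R'\otimes_R A)/R'}$.
\end{mainthm}

\begin{mainthm}[proven in Section \ref{section-properties}]\label{main-two}
Make $R\oplus\ext^n A$ an $R$-algebra by declaring the product of $\lambda,\mu\in\ext^n A$ to be $\delta_A(\lambda,\mu)\in R$.
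If $2$ is invertible in $R$, this algebra is isomorphic to $\Delta_{A/R}$.
\end{mainthm}

\begin{mainthm}[proven in Section \ref{section-properties}]\label{main-etale}
Suppose that $R$ is connected, with fundamental group $\pi_R$, and that $A$ is \'etale of rank $n\geq 2$, with associated $\pi_R$-set $X$.
Then $\Delta_{A/R}$ is \'etale, and its $\pi_R$-set is the set $\Or(X)$ of orderings of $X$ modulo even permutations.
\end{mainthm}

Before \cite{BG}, discriminant algebras had been constructed by Rost \cite{Rost} in rank $3$, and by Deligne and Loos \cite{Loos} in all ranks; Deligne's unpublished letter is described in the introduction of \cite{BG}.
The last two constructions pass through quadratic forms and depend on the parity of $n$.
The algebras of Rost and Loos are identified with $\BG$ in \cite{BG2}.
More recently, Auel, Biesel, and Voight \cite{ABV} used pfaffians to prove Stickelberger's congruence even for noncommutative algebras.
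The congruence alone, however, does not single out a quadratic algebra: in characteristic $2$ it says only that the discriminant is a square.

The most direct proof of Theorem \ref{main} that we know in the literature is the one in \cite{BG}.
It first obtains $\Phi$ from Roby's theory of multiplicative polynomial laws and the comparison of divided powers with symmetric tensors.
It then finds bases for the two rings of invariants, identifies their quotient with $\ext^n A$, and shows that the resulting exact sequence survives base change along $\Phi$.
Finally, it computes traces in $\BG$ by means of the uniqueness of the standard involution.

We instead carry out Schur's argument over $R$, with two changes.
The splitting field is replaced by the ring $\Omega=A^{\otimes n}/\Ann(\ext^n A)$, in which symmetric expressions lie in $R$ because $\ext^n A$ has rank one.
The element $P$, which need not generate an algebra of rank $2$, is replaced by the matrix
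\[
\xi=\tri{P}{P-N}{N},
\]
whose diagonal entries are read in $\Omega$ and whose corner entry is read in $A^{\otimes n}$.
Then $\Delta_{A/R}$ is locally just $R[\xi]$.
The corner entry makes $1$ and $\xi$ independent and provides the map to $\ext^n A$, and a change of basis only rescales $\xi$ and adds a scalar.
Thus there are no polynomial laws, no rings of invariants to determine, and no exactness to check after a tensor product.
Invariants of the alternating group enter only when we compare $\Delta$ with $\BG$, whose definition mentions them.

Several ingredients are borrowed.
The tensors $P$ and $N$ are those used in \cite{BG}.
The computations in Lemma \ref{conjugates} are known: see Rydh and Skjelnes \cite[Proposition 1.3 and Lemma 3.3]{RS}, Ekedahl and Skjelnes \cite{ES}, and \cite[Lemmas 4.2 and 4.3]{BG}.
The first step of the proof of Theorem \ref{comparison} is a variant of the argument for \cite[Lemma 4.2(1)]{BG}.
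The ring $\Omega$ is a quotient of the $\Sym n$-closure of Bhargava and Satriano \cite{BS}, and writing a twisted derivation as a homomorphism into triangular matrices is a standard device.
Our contribution is to use these matrices as the definition of the discriminant algebra.
No result of the works just cited is assumed.

Section \ref{section-definition} contains the construction, and Section \ref{section-proof} the proof of Theorem \ref{main}.
After some examples in Section \ref{section-examples}, we prove Theorems \ref{main-base-change} to \ref{main-etale} in Section \ref{section-properties}.
Section \ref{section-products} treats the product isomorphism of \cite[Theorem 8.8]{BG}, for which Biesel and Gioia asked for a simpler construction.

\section{Defining the ring of conjugates and the discriminant algebra}\label{section-definition}

Fix a ring $R$ and an $R$-algebra $A$ of rank $n\geq 0$, and put $T=A^{\otimes n}$.
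The group $\Sym n$ acts on the algebra $T$ by permuting the factors, and we call its fixed elements \emph{symmetric}.
Let $\alt\colon T\to T$ be the map $\sum_\sigma\sgn(\sigma)\sigma$.
For $c\in A$, write $c^{(j)}$ for the tensor having $c$ in position $j$ and $1$ elsewhere.

For $a=(a_1,\dots,a_n)\in A^n$, set
\[
P(a)=\sum_{\sigma\text{ even}}a_{\sigma(1)}\otimes\dots\otimes a_{\sigma(n)},\qquad
N(a)=\sum_{\sigma\text{ odd}}a_{\sigma(1)}\otimes\dots\otimes a_{\sigma(n)}.
\]
Even permutations fix these two tensors, and odd permutations exchange them.
Their difference
\[
D(a)=P(a)-N(a)=\alt(a_1\otimes\dots\otimes a_n)=\det\bigl(a_i^{(j)}\bigr)_{ij}
\]
is multilinear and alternating in $a$, so it defines a surjection from $\ext^n A$ onto $L\coloneqq\alt(T)$.
This surjection is injective, because locally $A$ has a basis $\theta$, and the basis tensor $\theta_1\otimes\dots\otimes\theta_n$ has coefficient $1$ in $D(\theta)$.
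From now on we identify $\ext^n A$ with $L$, and $a_1\wedge\dots\wedge a_n$ with $D(a)$.

\begin{definition}
Let $J$ be the ideal of $T$ generated by $L$.
The \emph{ring of conjugates} of $A$ is $\Omega=T/\Ann_T(L)$, so that $J$ is an $\Omega$-module.
We denote the class of $x\in T$ in $\Omega$ by $[x]$.
\end{definition}

The next lemma takes the place of Galois theory.

\begin{lemma}\label{conjugates}
The map $R\to\Omega$ is injective, and the following hold.
\begin{enumerate}
\item If $s\in T$ is symmetric, then $[s]\in R$.
\item If $c\in A$, then $[\sum_j c^{(j)}]=\Tr(c)$ and $[\prod_j c^{(j)}]=\Nm(c)$.
\item If $\lambda,\mu\in L$, then $[\lambda\mu]=\delta_A(\lambda,\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L$ is locally free of rank $1$, we have $\End_R(L)=R$.
In particular no nonzero scalar annihilates $L$, so $R\to\Omega$ is injective.

If $s$ is symmetric, then $s\alt(x)=\alt(sx)$ for all $x\in T$.
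So multiplication by $s$ preserves $L$, and acts there as some $r\in R$.
This says that $[s]=r$, proving (1).

The same identity shows that the two tensors in (2) send $a_1\wedge\dots\wedge a_n$ to
\[
\sum_j a_1\wedge\dots\wedge ca_j\wedge\dots\wedge a_n
\qquad\text{and}\qquad
ca_1\wedge\dots\wedge ca_n.
\]
They therefore act as the trace and the determinant of multiplication by $c$.

Lastly, multiplying determinants gives $D(a)D(b)=\det\bigl(\sum_j(a_ib_k)^{(j)}\bigr)_{ik}$, so (3) follows from (2).
\end{proof}

\begin{definition}
Consider the ring of triangular matrices
\[
M=\tri{\Omega}{J}{\Omega},\qquad\text{and its elements}\qquad
\xi(a)=\tri{[P(a)]}{D(a)}{[N(a)]}\quad(a\in A^n).
\]
We view $R\subseteq\Omega$ as central subrings of $M$, consisting of scalar matrices.
The \emph{discriminant algebra} $\Delta_{A/R}$, also written $\Delta_A$ or $\Delta$, is the $R$-submodule of $M$ spanned by $1$ and all the $\xi(a)$.
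Taking the upper right entry, which we call the \emph{corner}, defines a linear map $\kappa\colon\Delta\to L$.
\end{definition}

No choices have been made, so $\Delta$ and $\kappa$ are functorial for isomorphisms of $A$.
All these objects commute with localization of $R$: for $\Omega$ this is because $L$ is finitely generated, and for $\Delta$ because $\xi(a)$ is multilinear in $a$.

\section{Proof of Theorem \ref*{main}}\label{section-proof}

\begin{theorem}\label{exact-sequence}
Let $A$ be an $R$-algebra of rank $n$.
\begin{enumerate}[label=(\alph*)]
\item The module $\Delta$ is a commutative subalgebra of $M$ of rank $2$, and the sequence $0\to R\to\Delta\xrightarrow{\kappa}\ext^n A\to 0$ is exact.
If $\theta$ is a basis of $A$, then $\{1,\xi(\theta)\}$ is a basis of $\Delta$.
\item The resulting isomorphism $\ext^2\Delta\to\ext^n A$, $1\wedge x\mapsto\kappa(x)$, carries $\delta_\Delta$ to $\delta_A$.
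\end{enumerate}
\end{theorem}

\begin{proof}
The assertions are local, so let $\theta$ be a basis of $A$, and write $P,N,D,\xi$ for $P(\theta),N(\theta),D(\theta),\xi(\theta)$.
Thus $D$ is a basis of $L$.

(a) Given $a\in A^n$, write $D(a)=uD$ with $u\in R$.
Rearranging,
\[
P(a)-uP=N(a)-uN.
\]
Even permutations fix each side and odd permutations exchange the sides, so this tensor is symmetric.
By Lemma \ref{conjugates}(1), the matrix $\xi(a)-u\xi$ lies in $R$.
Hence $1$ and $\xi$ span $\Delta$.
Since $\kappa(1)=0$ and $\kappa(\xi)=D$, they form a basis and the sequence is exact.

The tensors $P+N$ and $PN$ are also symmetric, so $t=[P+N]$ and $m=[PN]$ lie in $R$.
Moreover,
\[
\xi^2-t\xi+m=(\xi-[P])(\xi-[N])=\tri{0}{D}{-[D]}\tri{[D]}{D}{0}=0.
\]
So $\Delta$ is a subalgebra, isomorphic to $R[Z]/(Z^2-tZ+m)$.

(b) The isomorphism takes the basis $1\wedge\xi$ to the basis $D$, and by Lemma \ref{conjugates}(3),
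\[
\delta_\Delta(1\wedge\xi,1\wedge\xi)=\det\begin{pmatrix}2&t\\ t&t^2-2m\end{pmatrix}=t^2-4m=[D^2]=\delta_A(D,D).\qedhere
\]
\end{proof}

This proves \cite[Theorem 1]{BG}.
To recover \cite[Theorem 4.1]{BG} as well, we identify $\Delta$ with the algebra used there.
Let $n\geq 2$, and write $S=T^{\Sym n}$ and $B=T^{\Alt n}$.

The Ferrand homomorphism $\Phi\colon S\to R$ is characterized as follows: after any base change $R\to R'$, it sends $c\otimes\dots\otimes c$ to $\Nm(c)$ for all $c\in R'\otimes_R A$.
(This condition is meaningful and determines $\Phi$.
Indeed, when $A$ has a basis $\theta$, the sums over orbits of basis tensors form a basis of $S$ over any base ring, and they are the coefficients of $c\otimes\dots\otimes c$ for the generic element $c=\sum Z_i\theta_i$.)
The homomorphism $s\mapsto[s]$ records the action of $S$ on $\ext^n A$, so it commutes with base change, and it satisfies the condition by Lemma \ref{conjugates}(2) over $R'$.
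Thus $\Phi(s)=[s]$, and $\BG=B\otimes_S R$ is formed along this map.

All odd permutations act on $B$ by the same involution $x\mapsto\bar x$, whose fixed ring is $S$.

\begin{theorem}\label{comparison}
For $n\geq 2$, the formula
\[
\rho(x)=\tri{[x]}{x-\bar x}{[\bar x]}\qquad(x\in B)
\]
induces an $R$-algebra isomorphism $\BG\to\Delta$ sending $P(a)\otimes 1$ to $\xi(a)$.
So Theorem \ref{exact-sequence} holds for $\BG$, with $P(a)\otimes1$ mapping to $a_1\wedge\dots\wedge a_n$.
\end{theorem}

\begin{proof}
Invariants of a finite group commute with localization, so we may again fix a basis $\theta$ and keep the notation of the previous proof.
Let $x\in B$.
If $i_j=i_k$ for some $j\neq k$, then $\theta_{i_1}\otimes\dots\otimes\theta_{i_n}$ has coefficient zero in $x-\bar x$, as one sees by computing $\bar x$ with the transposition $(j\ k)$.
The other basis tensors are the permutations of $\theta_1\otimes\dots\otimes\theta_n$, and $\Sym n$ acts on $x-\bar x$ by the sign.
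Hence $x-\bar x=uD$ for some $u\in R$.
This shows that $\rho(x)\in M$, and also that $x-uP$ is symmetric, so that $B=S+RP$.

The identity $xy-\bar x\bar y=x(y-\bar y)+(x-\bar x)\bar y$ shows that $\rho$ is a ring homomorphism.
It restricts to $\Phi$ on $S$, so it induces a homomorphism $B\otimes_S R\to M$, which sends $P(a)\otimes 1$ to $\xi(a)$.
The spanning set $\{1,P\otimes 1\}$ goes to the basis $\{1,\xi\}$ of $\Delta$, so this is an isomorphism onto $\Delta$.
\end{proof}

\section{Examples of discriminant algebras}\label{section-examples}

\begin{example}
If $n\leq 1$, then $T=L=\Omega=R$ and there are no odd permutations.
So $\Delta$ is generated by the idempotent $\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)$ and is isomorphic to $R\times R$.
This is the value that \cite{BG} assigns to these ranks by a separate definition.
\end{example}

\begin{example}\label{quadratic}
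If $n=2$, then $c\mapsto\xi(1,c)=\rho(1\otimes c)$ is an algebra homomorphism $A\to\Delta_A$.
Since $1$ is nonzero in every fiber, $A$ locally has a basis $\{1,c\}$, and this goes to the basis $\{1,\xi(1,c)\}$.
Hence $A\cong\Delta_A$.
\end{example}

The next example, which is \cite[Example 5.5]{BG}, shows that the corner cannot be omitted from the construction.

\begin{example}
Let $A=R\oplus E$, where $E$ is a square-zero ideal of rank $n-1\geq 2$.
Placing $E$ in degree $1$ gives a grading of $T$ that vanishes above degree $n$.
For $e\in E^{n-1}$, the tensors $P(1,e)$ and $N(1,e)$ have degree $n-1$, as do all elements of $L$.
Since $2(n-1)>n$, both diagonal entries of $\xi(1,e)$ are zero.
Therefore $\Delta=R\oplus\ext^{n-1}E$, and the second summand is a square-zero ideal.
\end{example}

\section{Proofs of Theorems \ref*{main-base-change} to \ref*{main-etale}}\label{section-properties}

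\begin{proof}[Proof of Theorem \ref{main-base-change}]
Use primes for the objects attached to the $R'$-algebra $R'\otimes_R A$.
Under the natural homomorphism $T\to T'$, the image of $L$ spans $L'$ over $R'$.
Hence $J$ maps into $J'$ and $\Ann_T(L)$ into $\Ann_{T'}(L')$, and we get an entrywise homomorphism $M\to M'$.
It sends $\xi(a_1,\dots,a_n)$ to $\xi(1\otimes a_1,\dots,1\otimes a_n)$.
The induced algebra homomorphism $R'\otimes_R\Delta\to\Delta'$ locally takes a basis to a basis by Theorem \ref{exact-sequence}(a), so it is an isomorphism.
By construction it is compatible with $\kappa$ and with further base change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-two}]
For $\lambda\in L$, put
\[
\iota(\lambda)=\tri{[\lambda]}{2\lambda}{-[\lambda]}.
\]
This linear map has values in $\Delta$, because $\iota(D(a))=2\xi(a)-[P(a)+N(a)]$.
Multiplying matrices gives $\iota(\lambda)\iota(\mu)=[\lambda\mu]=\delta_A(\lambda,\mu)$.
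So $(r,\lambda)\mapsto r+\iota(\lambda)$ is an algebra homomorphism $R\oplus L\to\Delta$.
It is the identity on $R$ and induces multiplication by $2$ on the quotient $L$, so it is bijective when $2$ is invertible.
\end{proof}

For Theorem \ref{main-etale} we recall how the $\pi_R$-set of a finite \'etale algebra $A$ is computed; see \cite{Lenstra}.
There is a connected finite Galois $R$-algebra $R'$ that splits $A$, meaning that $R'\otimes_R A\cong (R')^n$, and its Galois group $G$ is a quotient of $\pi_R$.
Any algebra $E$ of finite rank split by $R'$ is \'etale, and its $\pi_R$-set is $\Hom_{R\text{-alg}}(E,R')$, with $G$ acting by composition.

\begin{proof}[Proof of Theorem \ref{main-etale}]
An ordering $(f_1,\dots,f_n)$ of $X=\Hom_{R\text{-alg}}(A,R')$ defines a homomorphism $f\colon T\to R'$ with $f(c^{(j)})=f_j(c)$.
The $f_j$ are the components of an isomorphism $R'\otimes_R A\cong(R')^n$, so the elements $f(D(a))=\det\bigl(f_j(a_i)\bigr)$ generate the unit ideal.
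Hence $f$ kills $\Ann_T(L)$ and factors through $\Omega$.
Applying $f$ to upper left entries gives a homomorphism
\[
\varepsilon_f\colon\Delta\to R',\qquad \xi(a)\mapsto f(P(a)).
\]
An even reordering leaves $\varepsilon_f$ unchanged, and an odd one replaces it by the homomorphism $\xi(a)\mapsto f(N(a))$.

Locally on $R$ we have $R'\otimes_R\Delta=R'[Z]/\bigl((Z-f(P))(Z-f(N))\bigr)$, where $f(P)-f(N)=f(D)$ is a unit.
So our two homomorphisms are the components of an isomorphism $R'\otimes_R\Delta\cong R'\times R'$.
Thus $\Delta$ is split by $R'$, and since $R'$ is connected, $f\mapsto\varepsilon_f$ is a bijection $\Or(X)\to\Hom_{R\text{-alg}}(\Delta,R')$.
It is equivariant because $\varepsilon_{g\circ f}=g\circ\varepsilon_f$ for $g\in G$.
\end{proof}

\section{The discriminant algebra of a product}\label{section-products}

Let $A_1$ and $A_2$ be $R$-algebras of ranks $n_1$ and $n_2$, and let $A=A_1\times A_2$.
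We use subscripts for the objects attached to $A_1$ and $A_2$.
Given $a\in A_1^{n_1}$ and $b\in A_2^{n_2}$, write $(a,b)$ for the tuple in $A$ consisting of the $(a_i,0)$ followed by the $(0,b_j)$.

We will use that the trace and norm of an element of a discriminant algebra are the sum and the product of its diagonal entries.
Indeed, for $r+u\xi$ in the notation of the proof of Theorem \ref{exact-sequence}, both computations give $2r+ut$ and $r^2+rut+u^2m$.

\begin{lemma}\label{pairing}
There is a bilinear map $*\colon\Delta_1\times\Delta_2\to\Delta_A$ satisfying $\xi(a)*\xi(b)=\xi(a,b)$ and
\begin{gather*}
x*1=\Tr(x),\qquad 1*y=\Tr(y),\qquad \Tr(x*y)=\Tr(x)\Tr(y),\\
\Nm(x*y)=\Tr(x)^2\Nm(y)+\Nm(x)\Tr(y)^2-4\Nm(x)\Nm(y).
\end{gather*}
It commutes with localization, and if $\{1,x\}$ and $\{1,y\}$ are bases, then so is $\{1,x*y\}$.
\end{lemma}

These expressions for the trace and norm are the ones that locally define the product of quadratic algebras studied by Loos \cite{LoosTensor} and Voight \cite{Voight}.

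\begin{proof}
Put $T_0=T_1\otimes T_2$ and $L_0=L_1\otimes L_2\subseteq T_0$, and form $J_0$, $\Omega_0$, and $M_0$ from them as in Section \ref{section-definition}.
Again $R\subseteq\Omega_0$, and the maps $T_i\to T_0$ induce maps $\Omega_i\to\Omega_0$.
Let $\pr\colon T\to T_0$ project the first $n_1$ factors to $A_1$ and the others to $A_2$.
In $P(a,b)$ and $N(a,b)$, only the terms indexed by $\Sym{n_1}\times\Sym{n_2}$ survive this projection, so
\begin{align*}
\pr P(a,b)&=P(a)\otimes P(b)+N(a)\otimes N(b),\\
\pr N(a,b)&=P(a)\otimes N(b)+N(a)\otimes P(b),
\end{align*}
and $\pr D(a,b)=D(a)\otimes D(b)$.
Thus $\pr$ maps $L$ isomorphically onto $L_0$, and induces a homomorphism $M\to M_0$.
An element of $\Delta_A$ in its kernel has corner zero, so lies in $R$, so is zero.
We may therefore regard $\Delta_A$ as a subalgebra of $M_0$.

Define a bilinear map $\Delta_1\times\Delta_2\to M_0$ by
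\[
\tri{p}{\lambda}{q}*\tri{p'}{\lambda'}{q'}=\tri{pp'+qq'}{\lambda\otimes\lambda'}{pq'+qp'}.
\]
Then $\xi(a)*\xi(b)=\xi(a,b)$, $x*1=\Tr(x)$, and $1*y=\Tr(y)$, so all values lie in $\Delta_A$.
The diagonal entries on the right have sum $(p+q)(p'+q')$ and product $(p^2+q^2)p'q'+pq(p'^2+q'^2)$, which gives the trace and norm.
The claim about bases follows by looking at the corner.
\end{proof}

\begin{theorem}
There is a unique $R$-algebra isomorphism $\Delta_{A_1\times A_2}\to\Delta_{\Delta_1\times\Delta_2}$ that sends $\xi(a,b)$ to $\xi\bigl((1,\xi(a)),(1,\xi(b))\bigr)$ for all $a\in A_1^{n_1}$ and $b\in A_2^{n_2}$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{pairing} both to $A_1,A_2$ and to $\Delta_1,\Delta_2$, identifying $\Delta_{\Delta_i}$ with $\Delta_i$ by Example \ref{quadratic}.
Each of the two algebras in the statement then receives a pairing from $\Delta_1\times\Delta_2$, and we seek an isomorphism matching the pairings.

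Locally, choose bases $\{1,x\}$ of $\Delta_1$ and $\{1,y\}$ of $\Delta_2$.
Both algebras have basis $\{1,x*y\}$, and $x*y$ has the same trace and norm in each.
So exactly one algebra isomorphism matches the two elements $x*y$.
It matches the pairings, by bilinearity and the formulas for $x*1$ and $1*y$.
Being unique with this property, these local isomorphisms glue.
\end{proof}

\end{document}
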